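\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erf}{erf}

\newtheorem{defi}{Definition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rmk}[defi]{Remark}

\title{\bfseries\scshape Measure data for the spectral fractional Laplacian:\\ a short proof by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abatangelo and Dupaigne that the Dirichlet problem for the {\it spectral fractional Laplacian} is well-posed when the interior and boundary data are measures. The solution is a time integral of the heat flow of the data, and its estimates come from one barrier and one application of Duhamel's formula. We need no two-sided kernel bounds and no flattening of the boundary. The same two tools give their theorems on semilinear problems and on {\it large solutions}, in every dimension and with a matching lower bound for the blow-up rate.
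\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain of class $C^{1,1}$, let $\delta(x)=\dist(x,\partial\Omega)$, and let $A=-\Delta|_\Omega$ be the Dirichlet Laplacian. For $s\in(0,1)$, the power $A^s$ is called the {\it spectral fractional Laplacian}. Zero boundary values are built into this operator. Abatangelo and Dupaigne \cite{AD} showed that other values can be imposed as a rate of blow-up: the problem
\begin{equation}\label{prob}
\left\{\begin{aligned}
A^su&=\mu&&\text{in }\Omega,\\
\frac{u}{h_1}&=\zeta&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $h_1$ is a suitable weight comparable to $\delta^{2s-2}$, is well-posed for measures $\mu$ and $\zeta$. They went on to solve semilinear problems and to construct large solutions.

Their proof starts from the two-sided heat kernel bounds of Davies, Simon and Zhang, see \cite{davies,zhang}, and turns them into pointwise bounds for the Green function and the Poisson kernel. Integrability is then obtained by flattening the boundary and estimating these kernels region by region. Interior regularity goes through the auxiliary function $A^{s-1}u$, Riesz potentials and parabolic regularity; as Bio\v{c}i\'c and Wagner \cite{BW1} point out, this step requires $N\ge3$. The theory has since been extended to much wider classes of operators by Abatangelo, G\'omez-Castro and V\'azquez \cite{AGV}, Huynh and Nguyen \cite{HN}, Bio\v{c}i\'c \cite{B}, and Bio\v{c}i\'c and Wagner \cite{BW1,BW2}. These works also rest on sharp bounds for the Green function.

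Here we estimate the heat flow of the data first and integrate in time last. Two elementary properties of the heat kernel are then enough. The first is that it is at most $Ct^{-(N+1)/2}\delta(y)$ (Lemma \ref{barrier}). This gives existence and integrability, for $\mu$ and $\zeta$ at once. The second is that it is a truncated Gaussian plus a smooth remainder of size $t$ (Lemma \ref{duhamel}). This gives the Poisson kernel and the interior estimates. The proof of the well-posedness theorem takes up Sections \ref{green-sect}--\ref{dir-sect}, and the remaining sections derive the two nonlinear theorems.

The ingredients have a history. The smoothing estimate of Lemma \ref{flow} is due, for functions, to Fila, Souplet and Weissler \cite{FSW}, and integrating such an estimate in time is a standard device, see Varopoulos \cite{V}. Lemma \ref{duhamel} is the simplest case of the parametrix of Minakshisundaram and Pleijel \cite{MP}, and Lemma \ref{riesz} is classical, see Taibleson \cite{T}. From \cite{AD} we keep the use of the first eigenfunction as a weight and of rapidly decreasing eigenfunction expansions, the idea of comparing with the whole space, and the general plan for the nonlinear problems. What we add is the arrangement that makes the sharp bounds unnecessary, together with a barrier for large solutions on which $A^s$ can be computed exactly.

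\subsection*{Main results}

We write $L^p_\delta=L^p(\Omega,\delta(x)dx)$ and denote by $\sigma$ the surface measure and by $\nu$ the outer unit normal. The space $C^1_0(\overline\Omega)$ consists of the functions in $C^1(\overline\Omega)$ that vanish on $\partial\Omega$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The two definitions below are those of \cite{AD}.

\begin{defi}
Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\Omega)$ with $A\varphi_j=\lambda_j\varphi_j$, $0<\lambda_1\le\lambda_2\le\dots$ and $\varphi_1>0$. For $r\in\R$, the operator $A^r$ multiplies the $j$-th coefficient of a function by $\lambda_j^r$. The heat kernel and the heat semigroup are
\[
K_t(x,y)=\sum_{j}e^{-\lambda_jt}\varphi_j(x)\varphi_j(y),\qquad S_tf(x)=\int_\Omega K_t(x,y)f(y)\,dy.
\]
For $x,y\in\Omega$ and $z\in\partial\Omega$, the Green function, the Poisson kernel and the weight $h_1$ are
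\[
G(x,y)=\frac1{\Gamma(s)}\int_0^\infty K_t(x,y)\,t^{s-1}dt,\qquad
P(x,z)=-\partial_{\nu_z}G(x,z),\qquad
h_1(x)=\int_{\partial\Omega}P(x,z)\,d\sigma(z).
\]
\end{defi}

\begin{defi}
A datum is a pair $F=(\mu,\zeta)$ of Radon measures, on $\Omega$ and on $\partial\Omega$, such that
\[
\|F\|:=\int_\Omega\delta\,d|\mu|+|\zeta|(\partial\Omega)<\infty.
\]
It acts on $\psi\in C^1_0(\overline\Omega)$ by
\[
F(\psi)=\int_\Omega\psi\,d\mu-\int_{\partial\Omega}\partial_\nu\psi\,d\zeta.
\]
We call $u\in L^1_{loc}(\Omega)$ a weak solution of \eqref{prob} if
\begin{equation}\label{weak}
\int_\Omega u\,A^s\psi=F(\psi)
\end{equation}
for every $\psi$ in $\T(\Omega):=A^{-s}C^\infty_c(\Omega)$.
\end{defi}

Section \ref{green-sect} shows that $P$ exists and that $A^{\pm s}C_c^\infty(\Omega)\subset C^1_0(\overline\Omega)$. So these definitions make sense, and for $u\in L^1_\delta$ we may also regard $A^su$ as the distribution $\psi\mapsto\int_\Omega uA^s\psi$.

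The main theorem, \cite[Theorem 5]{AD}, is proved in Section \ref{dir-sect}.\footnote{Numbers and statements quoted from \cite{AD} refer to the arXiv version.}

\begin{theo}\label{main}
For every datum $F=(\mu,\zeta)$, problem \eqref{prob} has exactly one weak solution. It is given almost everywhere by
\begin{equation}\label{repr}
u(x)=\int_\Omega G(x,y)\,d\mu(y)+\int_{\partial\Omega}P(x,z)\,d\zeta(z),
\end{equation}
and
\begin{equation}\label{lp}
\|u\|_{L^p_\delta}\le C(\Omega,N,s,p)\,\|F\|\qquad\text{for }1\le p<\frac{N+1}{N+1-2s}.
\end{equation}
Let $\omega\Subset\omega'\Subset\Omega$ be open sets. Whenever the restriction of $\mu$ to $\omega'$ is a function in the indicated space,
\begin{align}
\|u\|_{C^\alpha(\overline\omega)}&\le C\big(\|\mu\|_{L^\infty(\omega')}+\|F\|\big)&&\text{if }0<\alpha<2s,\label{holder}\\
\|u\|_{C^{2s+\alpha}(\overline\omega)}&\le C\big(\|\mu\|_{C^\alpha(\overline{\omega'})}+\|F\|\big)&&\text{if }\alpha\ge0,\ 2s+\alpha\notin\N,\label{schauder}
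\end{align}
with $C=C(\Omega,\omega,\omega',N,s,\alpha)$.
\end{theo}

\begin{rmk}\rm
For $p>1$, estimate \eqref{lp} is stated in \cite{AD} only when $\zeta=0$. Estimates \eqref{holder} and \eqref{schauder} are printed there with $\omega'=\omega$ and without the term $\int\delta\,d|\mu|$, and both points need correcting. Indeed, let $\zeta=0$ and let $\mu$ be a Dirac mass at $y\in\Omega\setminus\overline\omega$. The printed right-hand sides vanish, although $u=G(\cdot,y)>0$. Moreover, if $N\ge2$, then $\sup_\omega u\to\infty$ as $y\to\partial\omega$ by \eqref{split} below, while $\|F\|$ stays bounded. The regularity lemma of \cite[Section 3]{AD}, from which these estimates are drawn, does have a larger set and the term $\|u\|_{L^1_\delta}$ on the right. We prove the estimates in that form too, in Proposition \ref{interior}.
\end{rmk}

Section \ref{nonlin-sect} contains the proof of \cite[Theorem 6]{AD}. A function $\zeta$ on $\partial\Omega$ is identified with $\zeta\,d\sigma$.

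\begin{theo}\label{semilinear}
Let $g:\Omega\times[0,\infty)\to[0,\infty)$ be a Carath\'eodory function with $g(x,0)=0$. Suppose that $g(x,t)\le h(t)$, where $h$ is nondecreasing and $h(\delta^{2s-2})\in L^1_\delta$. For every nonnegative $\zeta\in C(\partial\Omega)$ there is a nonnegative $u\in L^1_\delta$ such that $g(\cdot,u)\in L^1_\delta$ and $u$ is the weak solution of \eqref{prob} with $\mu=-g(\cdot,u)$. There is only one such $u$ if $g$ is nondecreasing in $t$.
\end{theo}

The last statement involves the pointwise form of the operator,
\begin{equation}\label{pointwise}
Lu(x)=PV\!\int_\Omega[u(x)-u(y)]\,J(x,y)\,dy+\kappa(x)u(x),
\end{equation}
where, with $c_s=s/\Gamma(1-s)$,
\[
J(x,y)=c_s\int_0^\infty K_t(x,y)\,\frac{dt}{t^{1+s}},\qquad
\kappa(x)=c_s\int_0^\infty\big(1-S_t1(x)\big)\frac{dt}{t^{1+s}}.
\]
In Section \ref{large-sect} we obtain \cite[Theorem 7]{AD}, with the addition of the lower bound in \eqref{rate}.

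\begin{theo}\label{large}
Let $1+s<p<1/(1-s)$. There is $u\in L^1_\delta\cap C^\infty(\Omega)$ such that $A^su=-u^p$ in the sense of distributions, $Lu=-u^p$ at every point of $\Omega$, and
\begin{equation}\label{rate}
c\,\delta^{-\frac{2s}{p-1}}\le u\le C\,\delta^{-\frac{2s}{p-1}},
\end{equation}
where $c,C$ depend only on $\Omega,N,s,p$. Moreover $u(x)/h_1(x)\to+\infty$ as $x\to\partial\Omega$.
\end{theo}

\section{Heat kernel, Green function and Poisson kernel}\label{green-sect}

We use the parabolic maximum principle and the following textbook facts, see \cite{davies,GT}. First,
\begin{equation}\label{gauss}
0\le K_t(x,y)\le E_t(x-y),\qquad\text{where }E_t(z)=(4\pi t)^{-N/2}e^{-|z|^2/(4t)}.
\end{equation}
In particular $S_t1\le1$. Second, $\varphi_j\in C^1_0(\overline\Omega)$ and, for some $k=k(N)$,
\begin{equation}\label{eigen}
\|\varphi_j\|_{C^1(\overline\Omega)}\le C\lambda_j^k,\qquad\lambda_j\ge c\,j^{2/N},\qquad\varphi_1\asymp\delta.
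\end{equation}
These come from the $W^{2,q}$ estimates for the Laplacian, Weyl's law and Hopf's lemma respectively.

Let $\X$ be the Fr\'echet space of those $\psi\in L^2(\Omega)$ for which all the norms $\|A^n\psi\|_{L^2}$, $n\in\N$, are finite. Finite sums of eigenfunctions are dense in $\X$, and every $A^r$ is an automorphism of $\X$. In each of these norms $S_t$ has operator norm at most $e^{-\lambda_1t}$. Since $A^n=(-\Delta)^n$ on $C_c^\infty(\Omega)$, and by \eqref{eigen} and the Cauchy--Schwarz inequality,
\[
C^\infty_c(\Omega)\cup\T(\Omega)\subset\X\hookrightarrow C^1_0(\overline\Omega).
\]
For $\psi\in\X$ and $0<r<1$ we have
\begin{equation}\label{powers}
A^{-r}\psi=\frac1{\Gamma(r)}\int_0^\infty S_t\psi\;t^{r-1}dt,\qquad
A^r\psi=c_r\int_0^\infty(\psi-S_t\psi)\,\frac{dt}{t^{1+r}},
\end{equation}
because the integrals converge absolutely in $\X$ and have the right coefficients.

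\begin{lem}\label{barrier}
For all $t>0$ and $x,y\in\Omega$,
\[
S_t1(y)\le C\,t^{-1/2}\,\delta(y),\qquad K_t(x,y)\le C\,t^{-(N+1)/2}\,\delta(y).
\]
\end{lem}

\begin{proof}
The domain has exterior balls of a fixed radius $\rho$. Let $B_\rho(z)$ be one that touches $\partial\Omega$ at a point nearest to $y$, and put $\xi(x)=\rho^{-N}-|x-z|^{-N}$. With constants independent of $y$,
\[
\xi>0,\quad\Delta\xi\le0,\quad|\nabla\xi|\ge c\quad\text{in }\Omega,\qquad\xi(y)\le C\delta(y).
\]
The function $w(t,\xi)=\erf\big(\xi/(2c\sqrt t)\big)$ is increasing and concave in $\xi\ge0$ and solves $w_t=c^2w_{\xi\xi}$. Hence $W(t,x)=w(t,\xi(x))$ satisfies
\[
\Delta W=w_{\xi\xi}|\nabla\xi|^2+w_\xi\,\Delta\xi\le\partial_tW.
\]
Also $W\ge0$, and $W\to1$ locally uniformly in $\Omega$ as $t\downarrow0$. By the maximum principle, $S_t\psi\le W$ for all $\psi\in C^\infty_c(\Omega)$ with $0\le\psi\le1$. Letting $\psi\uparrow1$ gives $S_t1(y)\le W(t,y)\le Ct^{-1/2}\delta(y)$. The second bound follows from \eqref{gauss}, since
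\[
K_t(x,y)=\int_\Omega K_{t/2}(x,x')K_{t/2}(x',y)\,dx'\le Ct^{-N/2}\,S_{t/2}1(y).\qedhere
\]
\end{proof}

Now fix an open set $U\Subset\Omega$ and $\chi\in C^\infty_c(\Omega)$ with $\chi=1$ on $U$. We regard a kernel $R(x,y)$ on $U\times\Omega$ as the map $x\mapsto R(x,\cdot)$. The space $C^\infty(U;\X)$ carries the seminorms $\sup_{x\in Q}\|A^nD_x^mR(x,\cdot)\|_{L^2}$, where $Q\subset U$ is compact.

\begin{lem}\label{duhamel}
For $x\in U$, $y\in\Omega$ and $0<t\le1$,
\[
K_t(x,y)=\chi(y)E_t(x-y)+R_t(x,y),
\]
where $R_t/t$ is bounded in $C^\infty(U;\X)$.
\end{lem}

\begin{proof}
Put $v_t(x,y)=\chi(y)E_t(x-y)$ and
\[
\theta_t:=(\partial_t-\Delta_y)v_t=2\nabla\chi(y)\cdot(\nabla E_t)(x-y)-\Delta\chi(y)\,E_t(x-y).
\]
As a function of $y$, this is supported in a fixed compact subset of $\Omega\setminus U$. Away from the origin each derivative of $E_t$ is bounded uniformly in $t$, so $\theta_t$ is bounded in $C^\infty(U;\X)$. Duhamel's formula reads
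\[
v_t(x,\cdot)=K_t(x,\cdot)+\int_0^tS_{t-\tau}\,\theta_\tau(x,\cdot)\,d\tau.
\]
To check it, note that the $j$-th coefficient of either side solves $a'+\lambda_ja=\int_\Omega\theta_t(x,\cdot)\varphi_j$ with $a(0+)=\varphi_j(x)$. The lemma follows because $S_{t-\tau}$ contracts the norms of $\X$.
\end{proof}

In particular $K_1\in C^\infty(U;\X)$, and $K_t(x,\cdot)=S_{t-1}K_1(x,\cdot)$ decays exponentially in this space as $t\to\infty$. Integrating in time, we find for $x\in U$
\begin{equation}\label{split}
G(x,y)=\chi(y)\,I(x-y)+R(x,y),
\end{equation}
where
\[
I=\frac1{\Gamma(s)}\int_0^1E_t\,t^{s-1}dt\in L^1(\R^N),\qquad
R=\frac1{\Gamma(s)}\Big(\int_0^1R_t\,t^{s-1}dt+\int_1^\infty K_t\,t^{s-1}dt\Big)\in C^\infty(U;\X).
\]
For $y$ near $\partial\Omega$ we have $G=R$ and $K_t=R_t$, and the integrals defining $R(x,\cdot)$ converge in $C^1(\overline\Omega)$. As $U$ is arbitrary, the Poisson kernel exists, is continuous on $\Omega\times\partial\Omega$, and equals
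\begin{equation}\label{poisson}
P(x,z)=-\frac1{\Gamma(s)}\int_0^\infty\partial_{\nu_z}K_t(x,z)\,t^{s-1}dt.
\end{equation}

\section{Interior regularity}\label{reg-sect}

Formula \eqref{split} reduces interior regularity to a property of convolution with $I$.

\begin{lem}\label{riesz}
With all norms taken over $\R^N$,
\[
\|I*f\|_{C^\alpha}\le C\|f\|_{L^\infty}\ \text{ if }0<\alpha<2s,\qquad
\|I*f\|_{C^{2s+\alpha}}\le C\|f\|_{C^\alpha}\ \text{ if }\alpha\ge0,\ 2s+\alpha\notin\N.
\]
\end{lem}

\begin{proof}
By scaling, $\|E_t*f\|_{C^\alpha}\le Ct^{-\alpha/2}\|f\|_{L^\infty}$ for $t\le1$. This integrates to the first bound.

For the second, we may assume $\alpha<1$, since derivatives commute with convolution, and $\|f\|_{C^\alpha}=1$. Write $2s+\alpha=n+\beta$ with $n$ an integer and $0<\beta<1$. For $m\ge1$ the kernel $D^mE_t$ has mean zero, so $|D^mE_t*f|\le Ct^{(\alpha-m)/2}$. This bounds $I*f$ in $C^n$. It also shows that the values of $D^nE_t*f$ at two points at distance $d$ differ by at most $Cd\,t^{(\alpha-n-1)/2}$, which we use for $t>d^2$. For $t\le d^2$ we bound the same difference by $Ct^{(\alpha-n)/2}$ if $n\ge1$, and by $Cd^\alpha$ if $n=0$. Against $t^{s-1}dt$, each range contributes at most $Cd^\beta$.
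\end{proof}

\begin{prop}\label{interior}
Let $\omega\Subset\omega'\Subset\Omega$, $u\in L^1_\delta$ and $f\in L^\infty(\omega')$, and suppose that $A^su=f$ in $\mathcal D'(\omega')$. Then \eqref{holder} and \eqref{schauder} hold with $f$ in place of $\mu$ and $\|u\|_{L^1_\delta}$ in place of $\|F\|$.
\end{prop}

\begin{proof}
Choose $U\supset\overline\omega$ and $\chi\in C_c^\infty(\omega')$ with $\chi=1$ on $U$. For $\phi\in C^\infty_c(U)$, formulas \eqref{powers} and \eqref{split} give
\[
A^{-s}\phi=\chi\,(I*\phi)+\int_U\phi(x)R(x,\cdot)\,dx.
\]
Apply to both sides the functional $\Lambda(\psi)=\int_\Omega uA^s\psi$. It is continuous on $\X$, as $|\Lambda(\psi)|\le C\|u\|_{L^1_\delta}\|A^s\psi\|_{C^1}$. Since $\chi\,(I*\phi)\in C^\infty_c(\omega')$, we obtain
\[
\int_Uu\phi=\int_{\omega'}f\chi\,(I*\phi)+\int_U\phi(x)\,\Lambda\big(R(x,\cdot)\big)\,dx.
\]
The kernel $I$ is even, so this says that
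\[
u(x)=I*(\chi f)(x)+\Lambda\big(R(x,\cdot)\big)\qquad\text{for a.e. }x\in U.
\]
Lemma \ref{riesz} estimates the first term. Because $R\in C^\infty(U;\X)$, the second is smooth in $U$, and it and each of its derivatives are locally bounded by $C\|u\|_{L^1_\delta}$.
\end{proof}

\section{The Dirichlet problem}\label{dir-sect}

For $\psi\in C^1_0(\overline\Omega)$, the boundary function $-\partial_\nu\psi$ is the limit of $\psi/\delta$ along the normal. Hence every datum satisfies
\begin{equation}\label{Fbound}
|F(\psi)|\le\|F\|\,\sup_\Omega\frac{|\psi|}{\delta},
\end{equation}
and $F(\psi)\ge0$ if $\mu,\zeta,\psi\ge0$. We define the {\it heat flow} of $F$ by
\begin{equation}\label{Ft}
F_t(x)=F\big(K_t(x,\cdot)\big)=\sum_je^{-\lambda_jt}F(\varphi_j)\,\varphi_j(x),\qquad t>0.
\end{equation}
By \eqref{eigen}, $F_t\in\X$. For $F=(f,0)$ with $f\in L^1_\delta$, the flow is just $S_tf$.

\begin{lem}\label{flow}
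For $1\le p<\infty$ and $t>0$,
\[
\|F_t\|_{L^p_\delta}\le C\,e^{-\lambda_1t/p}\;t^{-\frac{N+1}2\left(1-\frac1p\right)}\,\|F\|.
\]
\end{lem}

\begin{proof}
By the Jordan decomposition we may assume $\mu,\zeta\ge0$, so that $F_t\ge0$. Then
\[
\|F_t\|_{L^1_\delta}\le C\int_\Omega F_t\,\varphi_1=Ce^{-\lambda_1t}F(\varphi_1)\le Ce^{-\lambda_1t}\|F\|.
\]
Lemma \ref{barrier} and \eqref{Fbound} give $\|F_t\|_{L^\infty}\le Ct^{-(N+1)/2}\|F\|$. Now use $\|F_t\|^p_{L^p_\delta}\le\|F_t\|_{L^\infty}^{p-1}\|F_t\|_{L^1_\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The difference of two weak solutions annihilates $A^s\T(\Omega)=C_c^\infty(\Omega)$, so it vanishes. For existence, set
\begin{equation}\label{solution}
u=\frac1{\Gamma(s)}\int_0^\infty F_t\;t^{s-1}dt.
\end{equation}
By Lemma \ref{flow}, the integral converges absolutely in $L^p_\delta$, with norm at most $C\|F\|$, as soon as $\frac{N+1}2(1-\frac1p)<s$. This is \eqref{lp}. Formula \eqref{repr} follows from \eqref{poisson} and Tonelli's theorem, applied to the positive and negative parts of the datum.

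By \eqref{Ft}, we have $\int_\Omega u\varphi_j=\lambda_j^{-s}F(\varphi_j)$, which is \eqref{weak} for $\psi=\varphi_j$. Both sides of \eqref{weak} are continuous on $\X$, so
\begin{equation}\label{weakX}
\int_\Omega u\,A^s\psi=F(\psi)\qquad\text{for all }\psi\in\X.
\end{equation}
Taking $\psi\in\T(\Omega)$ shows that $u$ is a weak solution. Taking $\psi\in C_c^\infty(\Omega)$ shows that $A^su=\mu$ in the sense of distributions. Proposition \ref{interior} and the case $p=1$ of \eqref{lp} then give \eqref{holder} and \eqref{schauder}.
\hfill$\square$

\medskip
From now on $\GG\mu$ and $\PP\zeta$ denote the two terms in \eqref{repr}. Both operators preserve order.

\section{Boundary behaviour}\label{bb-sect}

For the nonlinear problems we replace the powers of $\delta$ by comparable functions on which $A^s$ acts explicitly. Let $\Sigma=(0,\sigma)$, let $\Sigma_t\ge0$ be its heat flow, and set
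\[
H_a=\int_0^\infty\Sigma_t\;t^{-a}dt,\qquad0<a<2.
\]
The divergence theorem gives $\Sigma(\varphi_j)=\lambda_j\int_\Omega\varphi_j$, that is, $\Sigma_t=-\partial_tS_t1$. Thus $H_a$ is a negative moment of the Brownian exit time from $\Omega$. For $a<1$ these functions are familiar: $H_s$ is a multiple of the killing function $\kappa$ of Song and Vondra\v{c}ek \cite{SV}, and $H_{1-s}=\Gamma(s)h_1$ is one of the harmonic functions of Glover et al.\ \cite{G}.

\begin{lem}\label{size}
For $0<a<2$ we have $H_a\asymp\delta^{-2a}$. In particular $h_1\asymp\delta^{2s-2}$.
\end{lem}

\begin{proof}
Fix $\eta\in C^\infty_c(B_1)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Given $x\in\Omega$, let $\psi(y)=\eta\big((y-x)/\delta(x)\big)$. Since $\Delta\psi(x)=0$ and $\partial_t^2S_t\psi=S_t\Delta^2\psi$, Taylor's formula in $t$ yields
\begin{equation}\label{exit}
0\le1-S_t1(x)\le\psi(x)-S_t\psi(x)\le t^2\|\Delta^2\psi\|_{L^\infty}\le Ct^2\delta(x)^{-4}.
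\end{equation}
We may therefore integrate by parts to get
\[
H_a=a\int_0^\infty(1-S_t1)\,t^{-a-1}dt.
\]
The factor $1-S_t1$ is at most $\min(1,Ct^2\delta^{-4})$. By Lemma \ref{barrier}, it is at least $1/2$ for $t\ge C\delta^2$. Both bounds follow.
\end{proof}

\begin{lem}\label{shift}
If $0<a<1$, then $H_a\in L^1_\delta\cap C^\infty(\Omega)$. Moreover, with constants $c=c(a,s)>0$,
\begin{align}
\GG H_a&=c\,H_{a-s}&&\text{if }s<a<1,\label{down}\\
A^sH_a&=-c\,H_{a+s}\quad\text{in }\mathcal D'(\Omega)&&\text{if }1-s<a<1.\label{up}
\end{align}
\end{lem}

\begin{proof}
The function $H_a/\Gamma(1-a)$ is the solution \eqref{solution} for the datum $\Sigma$, with $1-a$ in place of $s$. So the first claim is contained in Theorem \ref{main}, and \eqref{weakX} gives
\[
\int_\Omega H_a\,\psi=\Gamma(1-a)\,\Sigma(A^{a-1}\psi)\qquad\text{for all }\psi\in\X.
\]
Let $\phi\in C_c^\infty(\Omega)$. If $a>s$, then $\int(\GG H_a)\phi=\int H_aA^{-s}\phi$ and $\int H_{a-s}\phi$ are both fixed positive multiples of $\Sigma(A^{a-s-1}\phi)$. This proves \eqref{down}. If $a>1-s$, put $\gamma=a+s-1\in(0,1)$. Since $\Sigma(\phi)=0$ and $\Sigma(S_t\phi)=\int_\Omega\Sigma_t\phi$, formula \eqref{powers} gives
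\[
\int_\Omega H_a\,A^s\phi=\Gamma(1-a)\,\Sigma(A^\gamma\phi)
=-\Gamma(1-a)\,c_\gamma\int_0^\infty\!\!\int_\Omega\Sigma_t\,\phi\;dx\,\frac{dt}{t^{a+s}}=-c\int_\Omega H_{a+s}\,\phi.\qedhere
\]
\end{proof}

The bound $\GG(\delta^{-2a})\asymp\delta^{2s-2a}$ that results from \eqref{down} is a case of the estimates of Dhifli, M\^aagli and Zribi \cite{DMZ}.

\section{The nonlinear problem}\label{nonlin-sect}

We need only one consequence of Kato's inequality. Its proof uses the convexity argument of C\'ordoba and C\'ordoba \cite{CC}; see Constantin and Ignatova \cite{CI} for the spectral operator.

\begin{lem}[Comparison]\label{comparison}
Let $w=\GG f+\PP\zeta$, where $f\in L^1_\delta$ and $\zeta\le0$ is a finite measure. If $f\le0$ a.e.\ on $\{w>0\}$, then $w\le0$ a.e.
\end{lem}

\begin{proof}
Let $\Phi$ be the convex function with $\Phi(0)=0$ and $\Phi'(r)=\min(r^+,1)$, and let $v\in\X$. Multiply the identity
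\begin{equation}\label{jump}
v(x)-S_tv(x)=\int_\Omega[v(x)-v(y)]K_t(x,y)\,dy+v(x)\big(1-S_t1(x)\big)
\end{equation}
by $\Phi'(v(x))$. By convexity, $\Phi'(v)(v-S_tv)\ge\Phi(v)-S_t\Phi(v)$. Integrating against $\varphi_1\,dx$ and then against $c_st^{-1-s}dt$, we find
\[
\lambda_1^s\int_\Omega\Phi(v)\,\varphi_1\le\int_\Omega\Phi'(v)\,(A^sv)\,\varphi_1.
\]
Take $v=S_\eps w$ and $F=(f,\zeta)$. Comparing coefficients, we see that $A^sv=F_\eps$, and $F_\eps\le S_\eps f$ because $\zeta\le0$. The operators $S_\eps$ are uniformly bounded on $L^1_\delta$ by Lemma \ref{flow}, and they tend to the identity on the dense subspace $C_c^\infty(\Omega)$. So $S_\eps w\to w$ and $S_\eps f\to f$ in $L^1_\delta$, and a.e.\ along a sequence $\eps\downarrow0$. As $\Phi'$ is bounded and continuous, we obtain
\[
\lambda_1^s\int_\Omega\Phi(w)\,\varphi_1\le\int_\Omega\Phi'(w)\,f\,\varphi_1\le0.
\]
Hence $\Phi(w)=0$ a.e., which means $w\le0$.
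\end{proof}

\subsection{Proof of Theorem \ref{semilinear}}

We truncate and apply Schauder's theorem, as in Montenegro and Ponce \cite{MoP} and in \cite{AD}.

The operator $\GG$ is compact on $L^1_\delta$. Indeed, the part $t<\eps$ of \eqref{solution} has operator norm at most $C\eps^s$ by Lemma \ref{flow}, and the part $t>\eps$ maps $L^1_\delta$ boundedly into $C^1(\overline\Omega)$ by \eqref{Ft} and \eqref{eigen}.

Next, the level sets $\{\delta=\rho\}$ have area comparable to $1$ for small $\rho$. By the coarea formula, $h(C\delta^{2s-2})\in L^1_\delta$ if and only if $\int_0^1h(C\rho^{2s-2})\rho\,d\rho<\infty$. A dilation shows that this condition does not depend on $C>0$. Since $0\le\PP\zeta\le\|\zeta\|_{L^\infty}h_1\le C\delta^{2s-2}$, it follows that $h(\PP\zeta)\in L^1_\delta$. By dominated convergence, the map
\[
\mathcal N(v)=g\big(\cdot,\min(v^+,\PP\zeta)\big)
\]
is continuous from $L^1_\delta$ into a bounded subset of $L^1_\delta$.

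Schauder's theorem now provides $u\in L^1_\delta$ with $u=\PP\zeta-\GG\mathcal N(u)$. Clearly $u\le\PP\zeta$. As $\mathcal N(u)=0$ on $\{u<0\}$, Lemma \ref{comparison} applied to $-u$ gives $u\ge0$. So $\mathcal N(u)=g(\cdot,u)$ and $u$ is a solution. If $g$ is nondecreasing in $t$, the same lemma applies to the difference of two solutions, in either order, and gives uniqueness.
\hfill$\square$

\section{Large solutions}\label{large-sect}

Put $a=s/(p-1)$ and $\gamma=a+s-1$. Then $ap=a+s$, and the hypothesis of Theorem \ref{large} says exactly that $1-s<a<1$. We pass from distributional to pointwise equations by Lemma \ref{pv} in the Appendix.

\subsection{An explicit supersolution}

By \eqref{up} and Lemma \ref{size}, we have $LH_a=-cH_{ap}\ge-CH_a^p$ almost everywhere. The two outer terms are continuous, so the inequality between them holds everywhere. Hence, for a large constant $M$, the function $\overline u=MH_a\in L^1_\delta$ satisfies
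\begin{equation}\label{super}
L\overline u\ge-\overline u^{\,p},\qquad\overline u\asymp\delta^{-2a}\qquad\text{in }\Omega.
\end{equation}

\subsection{Proof of Theorem \ref{large}}

Since $(1-s)p<1$, Theorem \ref{semilinear} applies to $g(x,t)=t^p$. For every real $\ell>0$ it gives a solution of
\begin{equation}\label{approx}
u_\ell=\ell h_1-\GG(u_\ell^p),\qquad0\le u_\ell\le\ell h_1.
\end{equation}
By Lemma \ref{comparison}, $u_\ell$ is nondecreasing in $\ell$. Two applications of Proposition \ref{interior} show that $u_\ell\in C^{2s+\eps}_{loc}(\Omega)$ for some $\eps>0$, so $Lu_\ell=-u_\ell^p$ everywhere.

We claim that $u_\ell\le\overline u$. This holds near $\partial\Omega$ because $a>1-s$. If it failed somewhere, $u_\ell-\overline u$ would attain a positive maximum in $\Omega$. At that point \eqref{pointwise} and \eqref{super} would give
\[
0\le L(u_\ell-\overline u)\le\overline u^{\,p}-u_\ell^p<0,
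\]
which is absurd. Therefore $u=\lim_{\ell\to\infty}u_\ell$ satisfies $u\le\overline u$, and $A^su=-u^p$ in $\mathcal D'(\Omega)$ by dominated convergence.

For the lower bound, fix $q\in(1,p)$ so close to $1$ that
\[
b:=(1-s)q+a(p-q)=1-(q-1)\gamma
\]
lies in $(s,1)$. Then $u_\ell^p\le(\ell h_1)^q\,\overline u^{\,p-q}\le C\ell^qH_b$. By \eqref{approx}, \eqref{down} and Lemma \ref{size},
\[
u\ge u_\ell\ge c\,\ell\,\delta^{2s-2}-C\ell^q\delta^{2s-2b}
=\ell\,\delta^{2s-2}\Big(c-C\big(\ell\delta^{2\gamma}\big)^{q-1}\Big)
\]
throughout $\Omega$, with constants independent of $\ell$. At a given point $x$, choose $\ell=\eps_0\,\delta(x)^{-2\gamma}$, where $C\eps_0^{q-1}=c/2$. This gives $u(x)\ge\frac12c\,\eps_0\,\delta(x)^{-2a}$ and proves \eqref{rate}. In particular $u/h_1\ge c\,\delta^{-2\gamma}$, which tends to $+\infty$ at the boundary.

Finally, $u$ is locally bounded above and away from zero, so $u^p$ has the same local H\"older regularity as $u$. Iterating Proposition \ref{interior} gives $u\in C^\infty(\Omega)$, and then $Lu=-u^p$ everywhere.
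\hfill$\square$

\appendix

\section{Appendix}

\subsection{The pointwise form of the operator}

The following lemma is used only in Section \ref{large-sect}.

\begin{lem}\label{pv}
Let $u\in L^1_\delta\cap C^\beta_{loc}(\Omega)$ with $\beta>2s$. Then $Lu$ exists at every point, is continuous, and equals $A^su$ in the sense of distributions.
\end{lem}

\begin{proof}
We may assume $\beta<2$. Let $x$ range over a compact subset of an open set $U\Subset\Omega$, and let $\eps>0$ be small. Write \eqref{jump} for $u$ as
\[
u(x)-S_tu(x)=\Big(\int_{B_\eps(x)}+\int_{\Omega\setminus B_\eps(x)}\Big)[u(x)-u(y)]K_t(x,y)\,dy+u(x)\big(1-S_t1(x)\big).
\]
For $t\ge1$ all three terms are bounded, with absolute values inside the integrals, by Lemma \ref{barrier}. For $t\le1$ we use Lemma \ref{duhamel}. On $B_\eps(x)$ we have $K_t(x,y)=E_t(x-y)+O(t)$, while $u(x)-u(y)$ is a linear function of $x-y$ plus $O(|x-y|^\beta)$. Since $E_t$ is even, the first term is $O(t^{\beta/2})$, uniformly in $\eps$. Outside $B_\eps(x)$ we have $K_t(x,y)\le C_\eps t\,\delta(y)$, so the second integrand has $L^1$ norm at most $C_\eps t$. The third term is $O(t^2)$ by \eqref{exit}.

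Consequently the integral
\[
c_s\int_0^\infty\big(u(x)-S_tu(x)\big)\frac{dt}{t^{1+s}}
\]
converges absolutely and locally uniformly, and defines a continuous function of $x$. As $\eps\downarrow0$, the contribution of the first term tends to $0$ by dominated convergence. Fubini's theorem for the second term then shows that the principal value in \eqref{pointwise} exists and that the integral above equals $Lu(x)$. Lastly, for $\psi\in C_c^\infty(\Omega)$, the symmetry of $K_t$ and \eqref{powers} give
\[
\int_\Omega\psi\,Lu=c_s\int_0^\infty\!\!\int_\Omega u\,(\psi-S_t\psi)\,dx\,\frac{dt}{t^{1+s}}=\int_\Omega u\,A^s\psi.\qedhere
\]
\end{proof}

\end{document}
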